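\documentclass[reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OK}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sing}{\mathfrak{S}}
\newcommand{\cc}{{\bm{c}}}
\newcommand{\xx}{{\bm{x}}}
\newcommand{\ba}{{\bm{a}}}
\newcommand{\bxi}{{\bm{\xi}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\hat}{\widehat}
\renewcommand{\le}{\leqslant}
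\renewcommand{\ge}{\geqslant}

\title{A short route to optimal sums of three cubes in $\FF_q[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D45 (11D25, 11G40, 11M50, 11P55, 11T55)}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Browning, Glas and Wang that, under the Ratios Conjecture and in characteristic greater than $3$, almost all elements of $\FF_q[t]$ are sums of three cubes of nearly minimal degree. The underlying asymptotic formula for six cubes is proved from the delta method onwards, using Parseval's identity, H\"older's inequality and dominated convergence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\OK=\FF_q[t]$, where $\FF_q$ has characteristic $p>3$. Identities of Serre and Vaserstein \cite{Vas} express every $k\in\OK$ as $x^3+y^3+z^3$, but with polynomials of degree at least $\deg k$. Our subject is representations whose degrees are close to the lower limit $\frac13\deg k$. For $A\ge0$, put
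\[
S_A=\left\{k\in\OK:\ k=x^3+y^3+z^3\text{ for some $x,y,z\in\OK$ of degree}\le\tfrac13\deg k+A\right\}.
\]
Browning, Glas and Wang \cite{Pos} showed that $S_A$ has positive lower density under an instance (R2) of the Ratios Conjecture. In \cite[Theorem~1.1]{Opt} they added a second instance (RA1) and showed that the lower density tends to $1$ as $A\to\infty$. We give a simpler proof of this theorem under the same hypotheses, which are recalled in \S~\ref{s:ratios}.

\begin{theorem}\label{t:main}
Let $p>3$ and assume \textup{(R2)} and \textup{(RA1)}. For $A\ge1$ and $\eps>0$, the set $S_A$ has lower density $1-O_{q,\eps}(A^{-1+\eps})$. In particular, its lower density tends to $1$ as $A\to\infty$.
\end{theorem}

The argument in \cite{Opt} gives the error term $O(A^{-1/3})$. As there, the theorem comes from counting the zeros of $F(\xx)=x_1^3+\dots+x_6^3$. Let $K_\infty=\FF_q((t^{-1}))$. We call $w\colon K_\infty^6\to\RR$ \emph{admissible} if it is locally constant, has compact support in $(K_\infty^\times)^6$, and satisfies $w(\lambda\xx)=w(\xx)$ whenever $|\lambda|=1$. Let $\Upsilon$ be the set of linear spaces obtained by splitting the coordinates into three pairs and imposing on each pair an equation $x_i+\zeta x_j=0$, with $\zeta\in\FF_q$ and $\zeta^3=1$.

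\begin{theorem}\label{t:count}
Let $p>3$ and assume \textup{(R2)} and \textup{(RA1)}. If $w$ is admissible and $P=t^d$, then as $d\to\infty$ we have
\[
\cN_w(P):=\sum_{\substack{\xx\in\OK^6\\F(\xx)=0}}w(\xx/P)
=\sigma_\infty\Sing|P|^3+\sum_{L\in\Upsilon}\sum_{\xx\in L\cap\OK^6}w(\xx/P)+o_w(|P|^3).
\]
Here $\sigma_\infty=\lim_{n\to\infty}q^n\int_{|F(\xx)|<q^{-n}}w(\xx)\dd\xx$, and $\Sing$ is the singular series \eqref{e:series}.
\end{theorem}

The weights in \cite[Theorem~1.3]{Opt} are admissible, so that result is recovered too. Its original proof reopens the arguments of \cite[\S\S~4, 5, 8 and 10]{Pos} and adapts them. We use none of those arguments and no lemma from \cite{Opt}. Our inputs are the delta method identity \eqref{e:delta}, Weil's bounds, and the general facts about $L$-functions in Proposition~\ref{p:facts}. The main simplifications are these.
\begin{enumerate}
\item We choose a region on which $x^3+y^3+z^3$ is exactly uniformly distributed, so the variance needs no analysis of real densities.
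\item The oscillatory integral is treated as one more prime power in the modulus. A single stationary phase step then suffices.
\item Small moduli composed of bad primes are handled by Parseval's identity and one Euler product. Neither the Ekedahl sieve nor higher moments are needed.
\item The correction factor at good primes is bounded on average without computing local averages. By periodicity we may shrink the box until the Riemann hypothesis loses almost nothing.
\item These bounds give a summable majorant. Hence (RA1) is only applied to one fixed test function at a time.
\item The linear spaces are extracted from the dual variety by one M\"obius convolution.
\end{enumerate}

The overall strategy is not new. It goes back to Hooley \cite{Hoo} and Heath-Brown \cite{HB}, as do the bounds for cubic sums and the sorting of dual vectors by square class. The use of scaling-invariant weights over $\FF_q(t)$ is due to Glas and Hochfilzer \cite{GH}. From Wang \cite{Wan} and \cite{Pos,Opt} we take the series $\Phi$ of \S~\ref{s:ratios}, the exterior square correction, the appeal to Kisin's theorem, and the observation that primes exactly dividing the dual form are harmless. The bias in Lemma~\ref{l:plane} was found by Wang \cite{Spe}. The variance method follows \cite{GS,Dia,Opt}, and Lemma~\ref{l:square} is a quantitative form of an argument of Poonen \cite{Poo}. The viewpoint in (2) is close to the geometric circle method of Hase-Liu \cite{HL} and Sawin \cite{Saw}.

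\subsection*{Notation}
We write $K=\FF_q(t)$, $|f|=q^{\deg f}$, $\hat Z=q^Z$ and $\TT=\{x\in K_\infty:|x|<1\}$. Haar measure gives $\TT$ volume $1$, and $\psi$ is the standard additive character of $K_\infty$. The letters $r,e,g,M$ denote monic polynomials, $\varpi$ is a monic prime, and $N=|\varpi|$. We put $\cB_n=\{\cc\in\OK^6:|\cc|<q^n\}$ and write $\EE$ for an average. Implied constants may depend on $q$ and $\eps$, and from \S~\ref{s:delta} onwards on $w$.

We use the divisor bound freely. This includes the fact that $O((q^n|f|)^\eps)$ monic polynomials of degree at most $n$ are composed of primes dividing a given $f\ne0$. We also use the following remark, which is clear on factoring $f$.
\begin{enumerate}
\item[$(*)$] If $f$ is a monic polynomial of degree $D$ over a completion of $K$, then the set where $|f|\le\eta$ is covered by $D$ discs of radius $\eta^{1/D}$.
\end{enumerate}

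\section{Exponential sums and local densities}\label{s:local}

For $\cc\in\OK^6$, define
\[
s_r(\cc)=|r|^{-4}\sum_{\substack{a\bmod r\\ \gcd(a,r)=1}}\ \sum_{\xx\bmod r}\psi\left(\frac{aF(\xx)+\cc\cdot\xx}{r}\right).
\]
This is real and multiplicative in $r$, and it depends only on $\cc\bmod r$. For $c\in\OK$, let $g(r,c)$ be the largest $g$ such that $g^3\mid r$ and $g^2\mid c$.

\begin{lemma}\label{l:point}
We have $|s_r(\cc)|\le64^{\omega(r)}\prod_{i}|g(r,c_i)|^{1/2}$. In particular $s_r(\cc)\ll|r|^{1+\eps}$.
\end{lemma}

\begin{proof}
For $\varpi\nmid a$, let $G_l(c)=\sum_{x\bmod\varpi^l}\psi((ax^3+cx)/\varpi^l)$. It suffices to show that
\[
|G_l(c)|\le2N^{l/2}|g(\varpi^l,c)|^{1/2}.
\]
This is trivial for $l=0$ and is Weil's bound for $l=1$. Let $l\ge2$. If $\varpi\nmid c$, the phase has at most two critical points. They are non-degenerate, so each contributes a term of modulus $N^{l/2}$. If $\varpi\mid c$, then shifting $x$ by multiples of $\varpi^{l-1}$ shows that only $x=\varpi y$ contribute. This settles $l=2$. For $l\ge3$, shifting $y$ by multiples of $\varpi^{l-3}$ shows that $G_l(c)=0$ unless $\varpi^2\mid c$. In that case $G_l(c)=N^2G_{l-3}(c/\varpi^2)$, and we conclude by induction.
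\end{proof}

The sum $\sum_{\xx\bmod r}\psi(bF(\xx)/r)$ is the sixth power of a real number, so it is non-negative. Hence $s_r(\bm0)\ge0$, and Lemma~\ref{l:point} gives $\sum_{l\ge1}N^{-2l}s_{\varpi^l}(\bm0)\ll N^{-2}$. We may therefore define
\begin{equation}\label{e:series}
\Sing=\sum_r\frac{s_r(\bm0)}{|r|^2}<\infty,\qquad
\Sing_M=\sum_{r\mid M}\frac{s_r(\bm0)}{|r|^2}=\frac{\#\{\xx\bmod M:M\mid F(\xx)\}}{|M|^5}.
\end{equation}
By Parseval's identity and the same positivity,
\begin{equation}\label{e:parseval}
\EE_{\cc\bmod r}\,s_r(\cc)^2\le|r|^{-8}\sum_{a,a'\bmod r}\ \sum_{\xx\bmod r}\psi\left(\frac{(a-a')F(\xx)}{r}\right)=\frac{\Sing_r}{|r|}\ll\frac1{|r|}.
\end{equation}

Next let
\[
\rho_M(k)=|M|^{-2}\#\{(x,y,z)\bmod M:x^3+y^3+z^3\equiv k\bmod M\}.
\]
Averaging over $k\bmod M$, we have $\EE\rho_M=1$ and $\EE\rho_M^2=\Sing_M$.

\begin{lemma}\label{l:negative}
For each $n\ge1$ we have $\EE\rho_M^{-n}\ll_n1$, uniformly in $M$.
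\end{lemma}

\begin{proof}
Let $\rho=\rho_{\varpi^l}$. By Hensel's lemma, $N^2\rho(k)$ is at least the number of non-zero solutions of $x^3+y^3+z^3=k$ in $\FF_N$. This number is $N^2+O(N^{3/2})$ by Weil's bound.

It is also positive. For $k=0$, take $(1,-1,0)$. For $k\ne0$, let $C_i$ be the set of sums of $i$ cubes in $\FF_N$. These sets increase strictly until they exhaust $\FF_N$, because $6k=(k+1)^3+(k-1)^3-2k^3$. Each $C_i\setminus\{0\}$ is a union of cosets of the group of cubes, which has index at most $3$. So $C_3=\FF_N$.

Thus $\rho\gg1$ uniformly, and so $\rho^{-n}=1-n(\rho-1)+O_n((\rho-1)^2)$. Averaging gives $\EE\rho^{-n}=1+O_n(\Sing_{\varpi^l}-1)=1+O_n(N^{-2})$. The Chinese remainder theorem completes the proof.
\end{proof}

\section{Variance analysis}\label{s:variance}

In this section we deduce Theorem~\ref{t:main} from Theorem~\ref{t:count}. For a positive integer $A$, let $\Omega$ be the union over $a=1,\dots,A$ of the compact open sets
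\[
\Omega_a=\{(x,y,z)\in K_\infty^3:\ |y|=q^a,\ |z|=q^{a-1},\ |x+y|<q^a,\ |x^3+y^3+z^3|<1\}.
\]
Cubing is an isometry of $1+\TT$ onto itself. Hence, for fixed $y$ and $z$, the map $x\mapsto x^3+y^3+z^3$ takes the disc $|x+y|<q^a$ onto $t^{3a}\TT$ and multiplies distances by $q^{2a}$. It follows that $x^3+y^3+z^3$ pushes the measure on $\Omega_a$ forward to $\kappa$ times the measure on $\TT$, where $\kappa=(q-1)^2/q$. Thus $\vol(\Omega)=\kappa A$, and the admissible weight $w=\bm1_{\Omega\times\Omega}$ has $\sigma_\infty=(\kappa A)^2$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $M$ such that $\Sing-\Sing_M\le1/A$, and let $P=t^d$ with $d$ large. Then $P\Omega$ contains exactly $\kappa A|P|^3/|M|^3$ points of $\OK^3$ in each residue class modulo $M$. Let $R(k)$ count the points of $P\Omega\cap\OK^3$ with $x^3+y^3+z^3=k$. Averaging over $|k|<|P|^3$, and noting that $\Omega=-\Omega$, we get
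\[
\EE R^2=|P|^{-3}\cN_w(P),\qquad\EE R\rho_M=\kappa A\,\Sing_M,\qquad\EE\rho_M^2=\Sing_M.
\]

Let $L\in\Upsilon$. If $L$ pairs two of $x_1,x_2,x_3$, then it misses $\Omega\times\Omega$, since the cube of the third coordinate has absolute value at least $1$. Otherwise a point of $L$ is determined by $(x_1,x_2,x_3)$, and $L$ contributes at most $\kappa A|P|^3$ in Theorem~\ref{t:count}. Hence, for large $d$,
\[
\EE\left(\frac{R}{\kappa A}-\rho_M\right)^2=\Sing-\Sing_M+O(1/A)+o(1)\ll\frac1A.
\]
By H\"older's inequality and Lemma~\ref{l:negative},
\[
\EE\bm1_{R=0}\le\left(\EE\rho_M^2\bm1_{R=0}\right)^{n/(n+2)}\left(\EE\rho_M^{-n}\right)^{2/(n+2)}\ll_nA^{-n/(n+2)}.
\]
If $R(k)>0$ and $\deg k\ge3(d-A)$, then $k\in S_{2A}$. The degree condition excludes only a proportion $q^{-3A}$ of the $k$. Finally, any range $|k|<q^B$ lies in a range $|k|<q^{3d}$ that is at most $q^2$ times larger. So the complement of $S_{2A}$ has upper density $O_n(A^{-n/(n+2)})$ for every $n$.
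\end{proof}

\section{The delta method and its integrals}\label{s:delta}

The rest of the paper proves Theorem~\ref{t:count}. That statement is unchanged on replacing $w(\xx)$ by $w(t^n\xx)$ and $d$ by $d+n$. Treating the two parities of $d$ separately, we may assume that $d=2Z$ and that $w$ is supported in $\TT^6$. Fix $m\ge1$ such that $w$ is invariant under translation by $t^{-m}\TT^6$.

The dual form of $F$ is
\[
F^*(\cc)=\prod\left(c_1^{3/2}\pm c_2^{3/2}\pm\dots\pm c_6^{3/2}\right)\in\FF_p[\cc].
\]
It is monic of degree $48$ in $c_1$. Its roots in $c_1$ are the cube roots of the sixteen distinct quantities $(c_2^{3/2}\pm\dots\pm c_6^{3/2})^2$, so its discriminant $D(c_2,\dots,c_6)$ is a non-zero polynomial. We also have
\begin{equation}\label{e:dual}
F(\xx)\mid F^*(\lambda x_1^2,\dots,\lambda x_6^2)\quad\text{in }\FF_p[\lambda,\xx].
\end{equation}

The Farey dissection of order $Q$ and Poisson summation give the identity
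\begin{equation}\label{e:delta}
\cN_w(P)=|P|^6\sum_{\deg r\le Q}\ \sum_{\cc\in\OK^6}\frac{s_r(\cc)}{|r|^2}\int_{|\theta|<|r|^{-1}\hat Q^{-1}}\int w(\xx)\psi\left(\theta P^3F(\xx)+\frac{P\cc\cdot\xx}{r}\right)\dd\xx\dd\theta
\end{equation}
of Browning and Vishe \cite[\S~4]{BV}. We take $Q=3Z$ and $\gamma=\theta P^3$. The range of $\gamma$ is the disjoint union of the sets $\Gamma_0=\TT$ and $\Gamma_l=\{|\gamma|=q^{l-1}\}$, for $1\le l\le3Z-\deg r$. Define
\[
I_l(\bxi)=q^{2l}\int_{\Gamma_l}\int w(\xx)\psi\left(\gamma F(\xx)+t^l\bxi\cdot\xx\right)\dd\xx\dd\gamma.
\]
This is the analogue of $s_{\varpi^l}$ at the infinite place. If $|\lambda|=1$, the substitution $(\gamma,\xx)\mapsto(\lambda^3\gamma,\lambda^{-1}\xx)$ shows that $I_l(\lambda\bxi)=I_l(\bxi)$. We apply this with $\lambda=t^{\deg r}/r$, and \eqref{e:delta} becomes
\begin{equation}\label{e:master}
\frac{\cN_w(P)}{|P|^3}=\hat Z^{-6}\sum_{\cc\in\OK^6}\ \sum_{\substack{j,l\ge0,\ r\\ j+l+\deg r=3Z}}q^{2j}I_l(t^{j-Z}\cc)\,s_r(\cc).
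\end{equation}
Write this as $E_0+E_1+E_2$. Here $E_0$ comes from $\cc=\bm0$, the term $E_1$ comes from $\cS_1=\{\cc\in\OK^6:F^*(\cc)\ne0\}$, and $E_2$ comes from the remaining $\cc$.

\begin{lemma}\label{l:integral}
The function $I_l$ is invariant under translation by $t^{-l}\TT^6$, vanishes outside $t^m\TT^6$, and is $O(1)$. If $j\le Z/2$ and $l\le3Z$, then $I_l(t^{j-Z}\cc)$ is non-zero for only a proportion $O(q^{-l/96})$ of the $\cc\in\cB_{Z+m-j}$.
\end{lemma}

\begin{proof}
The first claim is clear. The second follows on averaging over shifts of $\xx$ by $t^{-l-m}\TT^6$, which change neither $w(\xx)$ nor $\psi(\gamma F(\xx))$.

For the rest we may assume that $l\ge2m$. Write $\gamma=t^l\alpha$, with $|\alpha|=q^{-1}$, and average over shifts of $(\alpha,\xx)$ by $t^{-\lceil l/2\rceil}\TT^7$. Only the linear terms in the shift affect the integrand. So we may restrict to the region where
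\[
|F(\xx)|<q^{-\lfloor l/2\rfloor}\quad\text{and}\quad|3\alpha x_i^2+\xi_i|<q^{-\lfloor l/2\rfloor}\quad(1\le i\le6).
\]
Since $|x_i|\gg1$ on the support of $w$, each $x_i$ is confined to a set of measure $O(q^{-l/2})$ once $\alpha$ is fixed. Hence $I_l(\bxi)\ll q^{2l}q^lq^{-3l}=1$.

By \eqref{e:dual}, the region is empty unless $|F^*(\bxi)|\ll q^{-l/2}$. Given $\xi_2,\dots,\xi_6$, this confines $\xi_1$ to $48$ discs of radius $O(q^{-l/96})$, by $(*)$. The last claim follows, since $Z-j\ge l/96$.
\end{proof}

In particular, only $\cc\in\cB_{Z+m-j}$ occur in \eqref{e:master}.

\section{Divisors of the dual form}\label{s:dual}

Let $V\subset\PP^5$ be the hypersurface $F=0$, and let $V_\cc$ be its section by $\cc\cdot\xx=0$. Suppose that $\varpi\nmid\cc$. Then $s_\varpi(\cc)=N^{-3}\sum_{F(\xx)\equiv0}\psi(\cc\cdot\xx/\varpi)$. Summing along lines through the origin gives
\begin{equation}\label{e:prime}
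s_\varpi(\cc)=\frac{\#V_\cc(\FF_N)-\#\PP^3(\FF_N)}{N^2}-\frac{\#V(\FF_N)-\#\PP^4(\FF_N)}{N^3}.
\end{equation}
The last fraction is $O(1/N)$ by Weil's bound.

\begin{lemma}\label{l:node}
Let $\cc\in\OK^6$ and $l\ge1$.
\begin{enumerate}[\textup{(\roman*)}]
\item If $s_{\varpi^l}(\cc)\ne0$, then $\varpi^{\lfloor l/2\rfloor}\mid F^*(\cc)$.
\item If $\varpi\,\|\,F^*(\cc)$, then $s_{\varpi^l}(\cc)\ll N^{-l/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) we may assume that $l\ge2$. Shift $(a,\xx)$ by multiples of $\varpi^{\lceil l/2\rceil}$. The terms that survive have $F(\xx)\equiv3ax_i^2+c_i\equiv0\bmod\varpi^{\lfloor l/2\rfloor}$, and \eqref{e:dual} applies.

For (ii), consider the $32$ factors of $F^*(\cc)$ over an algebraic closure of $K_\varpi$. Each $c_i^{3/2}$ either is a unit in an unramified extension or has valuation at least $3/2$. So each factor has valuation $0$ or at least $1$. Hence exactly one factor is a non-unit, and its valuation is $1$. No $c_i$ is divisible by $\varpi$, since otherwise changing the sign of $c_i^{3/2}$ would give a second non-unit.

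The singular points of $V_\cc$ over $\overline{\FF}_N$ are the points $(\pm\sqrt{c_1}:\dots:\pm\sqrt{c_6})$ on $F=0$. So there is exactly one, say $\bm v$, and it is defined over $\FF_N$. Its tangent cone is the quadratic form $\sum v_ih_i^2$ on $\cc^\perp/\langle\bm v\rangle$. This is non-degenerate, because the form is non-degenerate on $\FF_N^6$ and $\cc^\perp$ is the orthogonal complement of the isotropic vector $\bm v$.

Suppose that $l=1$. In suitable coordinates $V_\cc$ has equation $Y_0Q(\bm Y)+C(\bm Y)=0$, where $Q$ is a non-singular quadratic form in four variables and $C$ is a cubic form. The curve $Q=C=0$ in $\PP^3$ is smooth, because a point on it with $\nabla C=-Y_0\nabla Q$ would give a second singular point $(Y_0:\bm Y)$ of $V_\cc$. It is thus a geometrically connected curve of genus $4$, with $N+O(N^{1/2})$ points. Projecting from $\bm v$, we find that
\[
\#V_\cc(\FF_N)=1+\#\PP^3(\FF_N)-\#\{Q=0\}+N\#\{Q=C=0\}=\#\PP^3(\FF_N)+O(N^{3/2}).
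\]
Now apply \eqref{e:prime}.

Suppose that $l\ge2$. For any $a$, the sum over $\xx$ in a residue class modulo $\varpi$ vanishes unless $a\nabla F(\xx)+\cc\equiv\bm0\bmod\varpi$. We may therefore drop the condition $\varpi\nmid a$ and restrict to those $\xx$ for which $\nabla F(\xx)$ is a unit multiple of $\cc$ modulo $\varpi$. Summing over $a$ gives
\[
s_{\varpi^l}(\cc)=N^{-3l}\sum_{\xx\in X}\psi(\cc\cdot\xx/\varpi^l),
\]
where $X$ is the set of zeros of $F$ modulo $\varpi^l$ that reduce to non-zero multiples of $\bm v$. By Hensel's lemma, $\#X=(N-1)N^{5(l-1)}$.

For $\xx\in X$, write $c_i=\lambda x_i^2(1+\eta_i)$, with $\lambda$ a unit and $\varpi\mid\eta_i$. Up to sign, the non-unit factor of $F^*(\cc)$ is
\[
\lambda^{3/2}\sum_ix_i^3(1+\eta_i)^{3/2}\equiv\tfrac32\lambda^{1/2}\,\cc\cdot\xx\bmod\varpi^2.
\]
Hence $\varpi\,\|\,\cc\cdot\xx$. Averaging over the unit multiples of $\xx$ produces a Ramanujan sum, and we get $s_{\varpi^2}(\cc)=-1/N$ and $s_{\varpi^l}(\cc)=0$ for $l\ge3$.
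\end{proof}

\begin{lemma}\label{l:square}
\begin{enumerate}[\textup{(\roman*)}]
\item For $i\in\{1,2\}$, the proportion of $\cc\bmod\varpi^i$ with $\varpi^i\mid F^*(\cc)$ is $O(N^{-i})$.
\item For each $\eta>0$ there is $\delta>0$ such that only a proportion $O_\eta(q^{-\delta n})$ of the $\cc\in\cB_n$ satisfy $e^2\mid F^*(\cc)$ for some $e$ with $|e|\ge q^{\eta n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $c_2,\dots,c_6$, put $f(X)=F^*(X,c_2,\dots,c_6)$. This has at most $48$ roots modulo $\varpi$. It also has at most $48$ roots modulo $\varpi^2$ unless $\varpi\mid D(c_2,\dots,c_6)$, which happens with probability $O(1/N)$. This proves (i).

For (ii), we discard a proportion $O(q^{-n})$ of the $\cc$ and fix $c_2,\dots,c_6$ with $D\ne0$. Let $f_t$ and $f_X$ be the partial derivatives of $f\in\FF_q[t,X]$. The resultant
\[
\Theta(Y)=\operatorname{Res}_X(f,\,f_t+Yf_X)\in\OK[Y]
\]
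has degree $48$ and leading coefficient $\pm D$. If $e^2\mid f(c_1)$, then $e$ divides the derivative $f_t(c_1)+c_1'f_X(c_1)$, and so $e\mid\Theta(c_1')$.

Sort the $c_1$ according to their derivative $c_1'$. The classes have the form $\{c_0+y^p:\deg y<n/p\}$. At most $48$ of them have $\Theta(c_1')=0$, and we discard these. In any other class there are $O(q^{\eps n})$ possible $e$, since $\deg\Theta(c_1')\ll n$.

Now $f(c_0+y^p)$ is monic of degree $48p$ in $y$. By $(*)$ at each prime dividing $e$, the condition $e\mid f(c_0+y^p)$ confines $y$ to $(48p)^{\omega(e)}$ residue classes to a modulus of size at least $|e|^{1/(48p)}$. The proportion of $y$ satisfying it for some possible $e$ is therefore $\ll q^{\eps n}(q^{-\eta n/(48p)}+q^{-n/p})$.
\end{proof}

\section{Ratios analysis}\label{s:ratios}

In this section we show that $E_1=o(1)$. For $\cc\in\cS_1$, let $L(s,\cc)$ be the $L$-function of $H^3(V_\cc)$, and let $L(s,V)$ be that of the primitive part of $H^4(V)$. These spaces have dimensions $10$ and $22$. Let $L(s,\cc,2)=L(s,\bigwedge^2H^3(V_\cc))/\zeta_K(s)$, where $\zeta_K(s)=(1-q^{1-s})^{-1}$. All the Euler products run over the finite primes and are normalised to have centre $s=\frac12$.

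We need the following facts. The first two are consequences of Deligne's work \cite{Del}, and the third is a case of Kisin's theorem \cite{Kis}. They are recorded for these $L$-functions in \cite[Propositions~3.1 and~3.3]{Pos}.

\begin{proposition}\label{p:facts}
\begin{enumerate}[\textup{(\roman*)}]
\item The normalised Frobenius eigenvalues in every Euler factor have absolute value at most $1$.
\item For $\operatorname{Re}s\ge\frac12+\eps$, the functions $1/L(s,\cc)$ and $1/L(s,\cc,2)$ are holomorphic and $O(|\cc|^\eps)$.
\item The Euler factor $L_\varpi(s,\cc)$ is a locally constant function on $\{\cc\in\OK_\varpi^6:F^*(\cc)\ne0\}$.
\end{enumerate}
\end{proposition}

Put $u=q^{1/2-s}$ and
\[
\Phi(s,\cc)=\frac1{\zeta_K(2s)L(s+\frac12,V)L(s,\cc)}=\sum_{n\ge0}\Phi_n(\cc)u^n.
\]
The coefficients are real. By Proposition~\ref{p:facts} and Cauchy's estimate,
\begin{equation}\label{e:grh}
\Phi_n(\cc)\ll(q^n|\cc|)^\eps.
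\end{equation}

Our hypotheses are \cite[Conjecture~3.6]{Pos} and the conjecture (RA1) of \cite[\S~6]{Opt}. Their main terms involve explicit Euler products $A_2(s_1,s_2)$ and $A_1^{\ba,r}(s)$. All that matters here is that these do not depend on $Z$, and that they converge absolutely when the real parts of the variables are at least $\frac12$. In both conjectures $\beta\in[0,1]$ is some number, which we allow to depend on $Z$.

\begin{conjecture}[R2]
Uniformly for $Z\ge1$ and $\operatorname{Re}s_1=\operatorname{Re}s_2=\frac12+\frac1Z+\beta$, the average of $\Phi(s_1,\cc)\Phi(s_2,\cc)$ over $\cc\in\cS_1$ with $|\cc|\le\hat Z$ is
\[
\left(\zeta_K(s_1+s_2)+O(\hat Z^{-6\beta})\right)A_2(s_1,s_2).
\]
\end{conjecture}

\begin{conjecture}[RA1]
Fix $H\ge0$, together with $\ba\in\OK^6$, $r$ and $\bm b\in K_\infty^6$ such that $|\ba|,|r|\le\hat H$ and $|\bm b|\le1$. As $Z\to\infty$, uniformly for $\operatorname{Re}s=\frac12+\frac1Z+\beta$, the average of $\Phi(s,\cc)$ over $\cc\in\cS_1$ with $\cc\equiv\ba\bmod r$ and $|\cc-t^Z\bm b|\le\hat Z/\hat H$ is
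\[
\left(1+o(\hat Z^{-3\beta})\right)A_1^{\ba,r}(s).
\]
\end{conjecture}

They are used only through the next lemma, which says that $\Phi_n$ is bounded in mean square and tends weakly to zero.

\begin{lemma}\label{l:ratios}
Assume \textup{(R2)} and \textup{(RA1)}, and let $0\le n\le3Z$.
\begin{enumerate}[\textup{(\roman*)}]
\item We have $\sum_{\cc\in\cS_1\cap\cB_{Z+m}}\Phi_n(\cc)^2\ll\hat Z^6$.
\item Fix a periodic function $f$ on $\OK^6$ and a locally constant function $\phi$ on $K_\infty^6$ of compact support. Then $\sum_{\cc\in\cS_1}f(\cc)\phi(\cc/t^Z)\Phi_n(\cc)=o(\hat Z^6)$ as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
After increasing $Z$ by a constant, we may assume that all the $\cc$ involved satisfy $|\cc|\le\hat Z$. We extract coefficients on the circle $|u|=q^{-\beta-1/Z}$, where $|u|^{-n}\le q^3\hat Z^{3\beta}$.

For (i), take the coefficient of $u_1^nu_2^n$ in (R2). The error term gives $O(1)$. So does the main term $A_2/(1-u_1u_2)$, because the coefficients of $A_2$ are absolutely summable.

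For (ii), we may assume by linearity that $f(\cc)\phi(\cc/t^Z)$ is the indicator function of a set occurring in (RA1). Take the coefficient of $u^n$. The error term gives $o(1)$, and the coefficients of $A_1^{\ba,r}$ tend to $0$.
\end{proof}

We now compare $\Phi$ with the generating series of $s_r(\cc)$. Put $z=u^{\deg\varpi}$. The Euler factor of $\Phi$ at $\varpi$ is $\Phi_{\varpi}=\prod_{i=1}^{34}(1-\gamma_iz)$, with $|\gamma_i|\le N^{-1/2}$. Two of the $\gamma_i$ are $\pm N^{-1/2}$. Ten are $N^{-1/2}\alpha_i$, where the $\alpha_i$ are the normalised eigenvalues for $V_\cc$, padded with zeros if necessary. The other twenty-two come from $V$ and are $O(1/N)$.

If $\varpi\nmid F^*(\cc)$, then $V_\cc$ has good reduction. In this case \eqref{e:prime} and the trace formula give $s_\varpi(\cc)=-\sum_i\gamma_i$, while $s_{\varpi^l}(\cc)=0$ for $l\ge2$ by Lemma~\ref{l:node}. Thus
\begin{equation}\label{e:factor}
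\sum_rs_r(\cc)u^{\deg r}=\Phi\Psi\Xi,
\end{equation}
where
\[
\Psi=\prod_{\varpi\nmid F^*(\cc)}\frac{1+s_\varpi(\cc)z}{\Phi_\varpi},\qquad
\Xi=\prod_{\varpi\mid F^*(\cc)}\frac{\sum_{l\ge0}s_{\varpi^l}(\cc)z^l}{\Phi_\varpi}.
\]
Write $\Psi_a(\cc)$ and $\Xi_b(\cc)$ for the coefficients of $u^a$ and $u^b$. When $F^*(\cc)=0$, we put $\Psi=1$, which is the empty product, and $\Xi=0$.

\begin{lemma}\label{l:good}
We have $\Psi_a(\cc)\ll(1+|\cc|)^\eps q^{-a/7}$. Moreover, $\EE_{\cc\in\cB_n}\Psi_a(\cc)^{84}\ll q^{-a}$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Let $\cc\in\cS_1$ and $|u|\le q^{1/7}$. The factor of $\Psi$ at a prime $\varpi\nmid F^*(\cc)$ is
\[
1-z^2\sum_{i<j}\gamma_i\gamma_j+O(N^{-15/14})=1-\frac{z^2}{N}\Bigl(\sum_{i<j}\alpha_i\alpha_j-1\Bigr)+O(N^{-15/14}).
\]
To this accuracy it agrees with the factor of $1/L(2s,\cc,2)$. At each of the other primes, the factor of $L(2s,\cc,2)$ is $O(1)$. Hence $\Psi L(2s,\cc,2)$ is holomorphic and $O(|\cc|^\eps)$. Since $\operatorname{Re}2s\ge5/7$, Proposition~\ref{p:facts} shows that the same holds for $\Psi$. Cauchy's estimate now gives the first claim.

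This implies the second claim when $n\le84a$. The factor of $\Psi$ at $\varpi$ depends only on $\cc\bmod\varpi$. So $\Psi_a^{84}$ is a sum of functions, each of which is periodic modulo a polynomial of degree $84a$. Its average over $\cB_n$ is therefore the same for every $n\ge84a$.
\end{proof}

For non-zero $c\in\OK$ let $h(c)=\max\{|g|:g^2\mid c\}$, and let $h(0)=\hat Z$. Then $|g(r,c)|\le h(c)$ whenever $\deg r\le3Z$. Summing over $g$ first, we see that
\begin{equation}\label{e:h}
\sum_{0<|c|<q^n}h(c)\le nq^n\qquad(n\ge0).
\end{equation}
Put $h(\cc)=\prod_ih(c_i)^{1/2}$, so that $\sum_{\cc\in\cB_{Z+m}}h(\cc)^2\ll\hat Z^{6+\eps}$. For $\cc\in\cS_1$, let $e(\cc)$ be the largest $e$ with $e^2\mid F^*(\cc)$.

\begin{lemma}\label{l:bad}
\begin{enumerate}[\textup{(\roman*)}]
\item If $b\le3Z$ and $\cc\in\cS_1\cap\cB_{Z+m}$, then
\[
\Xi_b(\cc)\ll\hat Z^\eps h(\cc)\min\{1,|e(\cc)|^7q^{-b}\}^{1/2}.
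\]
\item If $n\ge2b$, then $\EE_{\cc\in\cB_n}|\Xi_b(\cc)|^{21/10}\ll q^{-b/10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The series $1/\Phi_\varpi$ is majorised coefficientwise by $(1-N^{-1/2}z)^{-34}$. Hence
\begin{equation}\label{e:xi}
\Xi_b(\cc)\ll\sum_{\deg(rr')=b}|s_r(\cc)|\,|r'|^{-1/2+\eps},
\end{equation}
where $r$ and $r'$ are composed of primes dividing $F^*(\cc)$.

In (i), this sum has $O(\hat Z^\eps)$ terms. Write $r=r_1r_2$, where $r_1$ is coprime to $e(\cc)$ and $r_2$ is composed of primes dividing $e(\cc)$. By Lemma~\ref{l:node}, we have $s_{r_1}(\cc)\ll|r_1|^{-1/2+\eps}$, and $s_{r_2}(\cc)=0$ unless $r_2\mid e(\cc)^7$. Lemma~\ref{l:point} gives $s_{r_2}(\cc)\ll\hat Z^\eps h(\cc)$. Since $|r_1r'|\ge\max\{1,q^b|e(\cc)|^{-7}\}$ in the non-zero terms, (i) follows.

For (ii), let $\Xi_b^+(\cc)$ be the coefficient of $u^b$ in the majorant
\[
\prod_{\varpi\mid F^*(\cc)}(1-N^{-1/2}z)^{-34}\sum_{l\ge0}|s_{\varpi^l}(\cc)|z^l.
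\]
Its square is a sum of functions periodic modulo polynomials of degree $2b$. So we may compute its mean square on $\prod_{\deg\varpi\le b}\OK_\varpi^6$, where different primes are independent. Evaluating the majorant at $u=q^{1/5}$ gives $\Xi_b^+\le q^{-b/5}\prod_{\deg\varpi\le b}(1+W_\varpi)$, where $W_\varpi$ is a function on $\OK_\varpi^6$ with
\[
0\le W_\varpi\ll\bm1_{\varpi\mid F^*(\cc)}\Bigl(N^{-3/10}+\sum_{l\ge1}|s_{\varpi^l}(\cc)|N^{l/5}\Bigr).
\]

We have $s_\varpi(\cc)\ll1$ always, and $s_\varpi(\cc)\ll N^{-1/2}$ when $\varpi\,\|\,F^*(\cc)$. By Lemma~\ref{l:square}(i), it follows that $\|s_\varpi\bm1_{\varpi\mid F^*}\|_2\ll1/N$. For $l\ge2$ we use \eqref{e:parseval}. This gives
\[
\|W_\varpi\|_2\ll N^{-4/5}+\sum_{l\ge2}N^{-3l/10}\ll N^{-3/5},\qquad
\EE W_\varpi\ll N^{-1/2}\|W_\varpi\|_2\ll N^{-11/10}.
\]
Thus $\prod_\varpi\EE(1+W_\varpi)^2$ converges, and so $\EE\,\Xi_b^2\ll q^{-2b/5}$. Finally, \eqref{e:xi} and Lemma~\ref{l:point} give the trivial bound $\Xi_b\ll q^{3b}$. Combining the two proves (ii).
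\end{proof}

\begin{proposition}\label{p:generic}
Assume \textup{(R2)} and \textup{(RA1)}. Then $E_1\to0$ as $Z\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{e:master} and \eqref{e:factor}, $E_1$ is the sum of the terms
\[
T=q^{2j}\hat Z^{-6}\sum_{\cc\in\cS_1\cap\cB_{Z+m-j}}I_l(t^{j-Z}\cc)\Psi_a(\cc)\Xi_b(\cc)\Phi_n(\cc)
\]
over the $O(Z^4)$ quadruples $(j,l,a,b)$ of non-negative integers with $n=3Z-j-l-a-b\ge0$. We use $\delta$ for a positive constant that may change from line to line.

\emph{Large $j$ or $b$.} The factors $I_l$, $\Psi_a$ and $\Phi_n$ are all $O(\hat Z^\eps)$, by Lemma~\ref{l:integral}, Lemma~\ref{l:good} and \eqref{e:grh}. Hence Lemma~\ref{l:bad}(i) and Cauchy--Schwarz give
\[
T\ll\hat Z^\eps q^{2j}\Bigl(\hat Z^{-6}\sum_{\cc\in\cS_1\cap\cB_{Z+m-j}}\min\{1,|e(\cc)|^7q^{-b}\}\Bigr)^{1/2}.
\]
The quantity in brackets is always $O(q^{-6j})$, so $T\ll\hat Z^\eps q^{-j}$. If $b>Z/4$, it is also $O(\hat Z^{-\delta})$, by Lemma~\ref{l:square}(ii) applied in $\cB_{Z+m}$. It is then $O(q^{-4j}\hat Z^{-\delta/3})$, so $T\ll\hat Z^{\eps-\delta/6}$. The terms with $j>Z/2$ or $b>Z/4$ therefore contribute $o(1)$ in total.

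\emph{A summable majorant.} Suppose that $j\le Z/2$ and $b\le Z/4$, and take norms with respect to the uniform probability measure on $\cB_{Z+m-j}$. By Lemma~\ref{l:ratios}(i), the function $\Phi_n\bm1_{\cS_1}$ has $L^2$ norm $O(q^{3j})$. Since $\frac12+\frac1{84}+\frac1{84}+\frac{10}{21}=1$, H\"older's inequality gives
\[
T\ll q^{-j}\,\|I_l(t^{j-Z}\,\cdot\,)\|_{84}\,\|\Psi_a\|_{84}\,\|\Xi_b\|_{21/10}\ll q^{-j-\delta(l+a+b)},
\]
by Lemmas~\ref{l:integral}, \ref{l:good} and~\ref{l:bad}(ii). This bound is summable and independent of $Z$. By dominated convergence, it remains to show that $T\to0$ for each fixed quadruple.

\emph{A fixed quadruple.} The function $\Psi_a\Xi_b$ is bounded. On $\cS_1$ it is determined by the class of $\cc$ to a fixed modulus, together with the factors $L_\varpi(s,\cc)$ for $\deg\varpi\le b$. Given $k\ge1$, let $X_k$ be the set of $\cc\in\cS_1$ such that $\varpi^k\mid F^*(\cc)$ for some $\varpi$ of degree at most $b$. By Proposition~\ref{p:facts}(iii) and compactness, $\Psi_a\Xi_b\bm1_{\cc\notin X_k}$ agrees on $\cS_1$ with a periodic function. So the $\cc\notin X_k$ contribute $o(1)$ to $T$, by Lemma~\ref{l:ratios}(ii).

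By $(*)$, the set $X_k$ has density $O_b(q^{-k/48})$. So Cauchy--Schwarz and Lemma~\ref{l:ratios}(i) show that $\limsup_{Z\to\infty}|T|\ll_{j,a,b}q^{-k/96}$. Now let $k\to\infty$.
\end{proof}

\section{The centre and the dual variety}\label{s:centre}

The results of this section are unconditional. We begin with
\[
E_0=\sum_{l+\deg r\le3Z}q^{-2l}I_l(\bm0)\frac{s_r(\bm0)}{|r|^2}.
\]
The full double series converges absolutely, by Lemma~\ref{l:integral} and \eqref{e:series}. Moreover, orthogonality gives $\sum_{l\le n}q^{-2l}I_l(\bm0)=q^n\int_{|F(\xx)|<q^{-n}}w(\xx)\dd\xx$. Hence
\begin{equation}\label{e:centre}
E_0\to\sigma_\infty\Sing.
\end{equation}

Turning to $E_2$, call $\cc$ \emph{special} if $c_1^3,\dots,c_6^3$ take three distinct non-zero values, each exactly twice. A special vector satisfies $F^*(\cc)=0$ and lies in $L^\perp$ for exactly one $L\in\Upsilon$.

\begin{lemma}\label{l:rest}
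The vectors that are not special contribute $O(\hat Z^{-1/3+\eps})$ to $E_2$.
\end{lemma}

\begin{proof}
Let $\cc\in\cB_n$ be non-zero, with $F^*(\cc)=0$ and with exactly $\nu$ zero coordinates. Group its non-zero coordinates by their class in $K^\times/K^{\times2}$. Within a group we can write $c_i=fy_i^2$, with $y_i\in\OK$ and a common square-free $f\in\OK$. Square roots of elements in distinct classes are linearly independent over $K$. So, after changing signs, we have $\sum y_i^3=0$ in each group.

Every group therefore has size $k\ge2$, and the number of choices for it is
\[
\ll\sum_{0<|f|<q^n}(q^n/|f|)^{(k-1)/2}\ll nq^{n\max\{1,(k-1)/2\}}.
\]
Three groups of size $2$ give a special vector. Thus $\nu\le4$, and there are $O(q^{(\kappa_\nu+\eps)n})$ non-special vectors, where $\kappa_0=5/2$ and $\kappa_\nu=3-\nu/2$ for $1\le\nu\le4$.

Now let $n=Z+m-j$ and $R\le3Z$. We have
\[
\sum_{\deg r=R}|g(r,c_i)|^3\le q^R\,\#\{g:g^2\mid c_i,\ \deg g\le Z\}.
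\]
This is $O(q^R\hat Z^\eps)$ if $c_i\ne0$, and $O(q^R\hat Z)$ if $c_i=0$. By Lemma~\ref{l:point} and H\"older's inequality, $\sum_{\deg r=R}|s_r(\cc)|\ll q^R\hat Z^{\nu/6+\eps}$. Since $\kappa_\nu\ge1$, the contribution to \eqref{e:master} from given $\nu$ and $j$ is
\[
\ll\hat Z^{-6}q^{2j}\cdot q^{3Z-j}\hat Z^{\nu/6+\eps}\cdot q^{\kappa_\nu(Z-j)}\ll\hat Z^{\kappa_\nu+\nu/6-3+\eps}\ll\hat Z^{-1/3+\eps}.\qedhere
\]
\end{proof}

It remains to treat the special vectors in each $L^\perp$. After permuting the coordinates and multiplying them by cube roots of unity, we may assume that $L$ is given by $x_1+x_2=x_3+x_4=x_5+x_6=0$. Then $\cc=(a_1,a_1,a_2,a_2,a_3,a_3)$ with $\ba\in\OK^3$, and $\cc$ is special exactly when
\[
G(\ba)=a_1a_2a_3\prod_{i<j}(a_i^3-a_j^3)\ne0.
\]
Put $\sigma_L=\int_{K_\infty^3}w(x,-x,y,-y,z,-z)\dd x\dd y\dd z$. As $w$ is locally constant, we have
\begin{equation}\label{e:linear}
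\sum_{\xx\in L\cap\OK^6}w(\xx/P)=\sigma_L|P|^3
\end{equation}
for all large $Z$.

\begin{lemma}\label{l:plane}
If $\varpi\nmid G(\ba)$, then $s_\varpi(\cc)=1+O(N^{-1/2})$.
\end{lemma}

\begin{proof}
Put $x_{2i-1}=y_i+z_i$ and $x_{2i}=y_i-z_i$. Then $V_\cc$ is given by $\ba\cdot\bm y=0$ and $3\sum y_iz_i^2=-\sum y_i^3$. The plane $\bm y=\bm0$ has $N^2+N+1$ points.

Fix a representative of each of the $N+1$ points on the line $\ba\cdot\bm y=0$ in $\PP^2$, and count the corresponding $\bm z$. If $y_1y_2y_3\ne0$, there are $N^2+N\chi(3y_1y_2y_3\sum y_i^3)$ of them, where $\chi$ is the quadratic character. At each of the other three points exactly one $y_i$ vanishes and $\sum y_i^3\ne0$, so there are $N^2+O(N)$. These three points are simple zeros of the sextic $y_1y_2y_3\sum y_i^3$ on the line, so Weil's bound applies to the character sum. Hence $\#V_\cc(\FF_N)=N^3+2N^2+O(N^{3/2})$, and \eqref{e:prime} finishes the proof.
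\end{proof}

\begin{proposition}\label{p:linear}
The contribution $E_L$ to $E_2$ from the special vectors in $L^\perp$ tends to $\sigma_L$.
\end{proposition}

\begin{proof}
Define the multiplicative function $U_e(\cc)$ by $s_r(\cc)=\sum_{e\mid r}U_e(\cc)$. Inserting this into \eqref{e:master} and summing over $r/e$ gives
\begin{equation}\label{e:EL}
E_L=\hat Z^{-3}\sum_{j+l+\deg e\le3Z}\frac{q^{j-l}}{|e|}\sum_{G(\ba)\ne0}I_l(t^{j-Z}\cc)U_e(\cc).
\end{equation}

Suppose that $G(\ba)\ne0$ and $|\ba|\ll\hat Z$, and consider the Euler product $\sum_e|U_e(\cc)||e|^{-2/3}$. By Lemmas~\ref{l:point} and~\ref{l:plane}, its factor at a prime $\varpi\nmid G(\ba)$ is $1+O(N^{-7/6})$. By Lemma~\ref{l:point}, the other factors have product $O(\hat Z^\eps h(a_1)h(a_2)h(a_3))$. So \eqref{e:h} yields
\[
\sum_{\substack{G(\ba)\ne0\\|\ba|<q^{Z+m-j}}}\ \sum_e\frac{|U_e(\cc)|}{|e|^{2/3}}\ll\hat Z^\eps q^{3(Z-j)}.
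\]
It follows that the terms of \eqref{e:EL} with $j+l+\deg e>Z/4$ contribute $O(\hat Z^{-1/12+\eps})$. In the remaining terms we may include the $O(q^{2(Z-j)})$ vectors with $G(\ba)=0$. This costs $O(\hat Z^{-3/4+\eps})$, because $U_e(\cc)\ll|e|^{1+\eps}$.

The sum over $\ba\in\OK^3$ can now be evaluated exactly. By Lemma~\ref{l:integral}, the factor $I_l(t^{j-Z}\cc)$ is constant on the cosets of $\{|\ba|<q^{Z-j-l}\}$. Each coset is equidistributed modulo $e$, so we may replace $U_e(\cc)$ by its average over $\ba\bmod e$. Orthogonality gives $\EE_{\ba\bmod r}\,s_r(\cc)=\varphi(r)/|r|$, since $F$ vanishes on $L$. The average of $U_e(\cc)$ is therefore $\mu(e)/|e|$. In the same way, Fourier inversion gives
\[
\sum_{\ba\in\OK^3}I_l(t^{j-Z}\cc)=\int_{K_\infty^3}I_l(t^{j-Z}\cc)\dd\ba=q^{3(Z-j)-l}\vol(\Gamma_l)\,\sigma_L.
\]
Hence $E_L$ tends to
\[
\sigma_L\sum_{j\ge0}q^{-2j}\sum_{l\ge0}\frac{\vol(\Gamma_l)}{q^{2l}}\sum_e\frac{\mu(e)}{|e|^2}
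=\sigma_L\,\frac{(1+q^{-1})(1-q^{-1})}{1-q^{-2}}=\sigma_L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:count}]
We have $E_0\to\sigma_\infty\Sing$ by \eqref{e:centre}, and $E_1\to0$ by Proposition~\ref{p:generic}. Lemma~\ref{l:rest} and Proposition~\ref{p:linear} give $E_2\to\sum_{L\in\Upsilon}\sigma_L$. The theorem follows from \eqref{e:master} and \eqref{e:linear}.
\end{proof}

\end{document}
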